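\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\title{Coupling-independent relations for the Dalitz parameters of $\eta'\to\eta\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dalitz slope parameters of $\eta'\to\eta\pi^0\pi^0$ are expressed through those of $\eta'\to\eta\pi^+\pi^-$ with no fitted constant. Unitarity removes the strong $I=0$ rescattering from the ratio of the two distributions above the $\pi^+\pi^-$ threshold. Photons, the cusp and a small pion loop then shift $a$ by $-0.017(4)$ and $b$ by $-0.024(6)$ with respect to a kinematic conversion, which accounts for the difference between the channels seen by BESIII. We also prove a sharp lower bound on $b$ for any tower of scalar nonets in leading-order Resonance Chiral Theory. The data violate it by a factor of four.
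\end{abstract}

\section{Introduction}

The slope parameters $a$, $b$ and $d$ of $\eta'\to\eta\pi\pi$ deserve attention for three reasons. First, they probe scalar dynamics in both the $\pi\pi$ and $\pi\eta$ channels. Second, they test Large-$N_c$ Chiral Perturbation Theory (ChPT) and Resonance Chiral Theory (RChT). Third, they are now measured to a few parts in $10^3$ \cite{BES18,A2,BES23}, a level at which isospin breaking matters.

An early chiral analysis \cite{Escribano} obtained the isospin-symmetric values $a=-0.121$, $b=-0.015$ and $d=-0.075$. It left two problems open: $|b|$ came out far too small, and the measurements in the two charge channels disagreed, above all in $a$. The first was later traced to $\pi\pi$ rescattering, in unitarized chiral theories \cite{EMS,GSP} and with dispersion relations \cite{Isken}, in each case with constants fitted to the Dalitz plot. The second has persisted. BESIII found a $2.6\sigma$ difference in $a$ between the channels and asked for radiative corrections to be studied \cite{BES18}.

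On the theory side, the latest Large-$N_c$ ChPT analysis \cite{Chen} passes from one channel to the other by a kinematic conversion. Ref.~\cite{Isken} includes the cusp at the $\pi^+\pi^-$ threshold \cite{Cabibbo} through an effective phase shift. The work closest to ours is Ref.~\cite{KS}. It gives both amplitudes at two loops in a nonrelativistic theory, together with a soft-photon factor, but uses the charged channel only as an input to the cusp. Electromagnetic shifts of slope parameters are known for $\eta\to3\pi$ \cite{DKM}. To our knowledge they have not been evaluated for $\eta'\to\eta\pi^+\pi^-$.

Here we derive three relations between the charged and neutral parameters, Eq.~(\ref{main}). They include all these effects and need no resonance coupling, mixing angle or unitarization model. For $a$ and $b$ the dynamical terms are two to five times larger than the kinematic ones. We also show that the failure to reproduce $b$ at leading order in RChT cannot be cured by enlarging the scalar spectrum, Eq.~(\ref{bound}).

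\section{Dalitz plot parameterization}

We label the charged and neutral channels by $i=c,n$, with pion masses $m_c=139.570$ MeV and $m_n=134.977$ MeV. We take $m_\eta=547.862$ MeV and $m_{\eta'}=957.78$ MeV. Let $s=(p_{\eta'}-p_\eta)^2$, let $t$ and $u$ be the squared $\pi\eta$ masses, and set $s_\pm=(m_{\eta'}\pm m_\eta)^2$ and $Q_i=m_{\eta'}-m_\eta-2m_i$. The usual variables are
\begin{equation}
X_i=\frac{u-t}{2h_i},\qquad Y_i=\frac{s_--s}{\Delta_i}-1,\qquad
h_i=\frac{m_{\eta'}Q_i}{\sqrt3},\qquad \Delta_i=\frac{2m_{\eta'}m_iQ_i}{m_\eta+2m_i},
\end{equation}
and the density of events is written as
\begin{equation}
D\propto1+aY+bY^2+dX^2+\kappa_{03}Y^3+\kappa_{21}X^2Y+\kappa_{40}X^4+\dots
\label{DP}
\end{equation}
At equal $s$ and $t-u$ the variables of the two channels are related by
\begin{equation}
Y_c+1=1.04665\,(Y_n+1),\qquad X_c=1.07024\,X_n .
\label{map}
\end{equation}

In Sec.~\ref{rcht} the coefficients in Eq.~(\ref{DP}) are Taylor coefficients. Experiments instead fit the first four terms to the whole plot, and the distinction matters when the density is singular near its edge. From Sec.~\ref{unit} on, $a$, $b$ and $d$ therefore denote the least-squares coefficients with uniform weight over the physical region.

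\section{Experimental data}

The recent measurements are collected in Table~\ref{data}. For Ref.~\cite{BES23} we use the purely polynomial fit, called Fit~I there. Its sample contains the neutral sample of Ref.~\cite{BES18}. None of these fits has a Coulomb factor or a cusp in its fit function. In all three neutral results, both $a$ and $b$ lie below the charged values.

\begin{table}[h]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccc|cccc}
\hline
&\multicolumn{3}{c|}{$\eta'\to\eta\pi^+\pi^-$}&\multicolumn{4}{c}{$\eta'\to\eta\pi^0\pi^0$}\\
&BESIII \cite{BES18}&Theory \cite{Chen}&This work&A2 \cite{A2}&BESIII \cite{BES18}&BESIII \cite{BES23}&This work\\
\hline
$a$&$-56(4)(2)$&$-58(8)(4)$&$-51(3)(4)$&$-74(8)(6)$&$-87(9)(6)$&$-75(3)(1)$&$-81(5)(4)$\\
$b$&$-49(6)(6)$&$-60(13)(2)$&$-44(5)(5)$&$-63(14)(5)$&$-73(14)(5)$&$-73(5)(1)$&$-78(9)(6)$\\
$d$&$-63(4)(3)$&$-42(8)(8)$&$-59(3)(2)$&$-50(9)(5)$&$-74(9)(4)$&$-66(3)(1)$&$-71(6)(3)$\\
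\hline
\end{tabular}
\caption{Slope parameters in units of $10^{-3}$. Our values for each channel follow from Eq.~(\ref{main}) and the most precise measurement of the \emph{other} channel. Their first error comes from that measurement and the second is theoretical. All other errors are statistical and systematic.}
\label{data}
\end{table}

\section{Chiral theories}

We first find the lowest $b$ that scalar exchange can give. We then include rescattering and photons, and relate the two channels.

\subsection{Resonance Chiral Theory}
\label{rcht}

In the isospin limit, consider any amplitude of the form $A=U(s)+V(t)+V(u)$. Around the center of the plot, $s=s_0-\Delta Y$ and $t,u=t_0+\Delta Y/2\mp hX$, with $s_0\simeq0.13$ GeV$^2$ and $t_0\simeq0.57$ GeV$^2$. Hence
\begin{equation}
\frac{A}{A_0}=1+\beta Y+\frac1{A_0}\Big[\frac{\Delta^2}{4}(2U''+V'')Y^2+h^2V''X^2
+\frac{h^2\Delta}{2}V'''X^2Y+\frac{h^4}{12}V''''X^4\Big]+\dots,
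\label{taylor}
\end{equation}
where $\beta=\Delta(V'-U')/A_0$. Squaring gives $a=2\,{\rm Re}\,\beta$, $d=2h^2\,{\rm Re}(V''/A_0)$ and
\begin{equation}
b=\frac{a^2}{4}+r\,d+({\rm Im}\,\beta)^2+\Delta^2\,{\rm Re}\frac{U''}{A_0},\qquad
r=\frac{\Delta^2}{4h^2}=\frac{3m_\pi^2}{(m_\eta+2m_\pi)^2}\simeq0.085 .
\label{sum}
\end{equation}
A similar argument is used for $\eta\to3\pi$ in Ref.~\cite{BG}.

Now take any number of scalar nonets, each with its own mass $M$ and couplings $c_d$, $c_m$ \cite{Ecker}. Assume that each has $c_dc_m\ge0$ and $M^2\ge m_{\eta'}^2+m_\pi^2\simeq(968\ {\rm MeV})^2$. At leading order in $1/N_c$, a scalar of momentum $p$ couples to two of the external mesons through $c_d(p^2-m_1^2-m_2^2)+2c_mm_\pi^2$ \cite{EMS,GSP}. Up to a common real factor and linear polynomials,
\begin{equation}
U=\sum\frac{R_s}{M^2-s},\qquad V=\sum\frac{R_t}{M^2-t},
\end{equation}
where the sums run over nonets and, with $v=c_dM^2+2c_mm_\pi^2$,
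\begin{equation}
\begin{aligned}
R_s&=[v-2c_dm_\pi^2]\,[v-c_d(m_\eta^2+m_{\eta'}^2)],\\
R_t&=[v-c_d(m_\eta^2+m_\pi^2)]\,[v-c_d(m_{\eta'}^2+m_\pi^2)].
\end{aligned}
\end{equation}
The assumptions give $R_t\ge0$. Moreover, $R_t-R_s=c_d^2(m_\eta^2-m_\pi^2)(m_{\eta'}^2-m_\pi^2)\ge0$. Since $s_0<t_0<M^2$,
\begin{equation}
U''=\sum\frac{2R_s}{(M^2-s_0)^3}\le\sum\frac{2R_t}{(M^2-t_0)^3}=V'',\qquad V''\ge0 .
\end{equation}
If $d<0$, as observed, then $A_0<0$ and so $\Delta^2U''/A_0\ge\Delta^2V''/A_0=2rd$. Eq.~(\ref{sum}) becomes
\begin{equation}
b\ \ge\ \frac{a^2}{4}+3r\,d .
\label{bound}
\end{equation}
The bound is sharp. It is approached when $M\to\infty$ at fixed $c_d^2/M^2$, which is next-to-leading-order Large-$N_c$ ChPT. It also holds if the isoscalars of a nonet are moved to masses above $\sqrt{s_-}$ at which $R_s\le0$, as for a narrow $\sigma$.

The higher coefficients are constrained as well. From Eq.~(\ref{taylor}), $\kappa_{21}-ad/2=h^2\Delta V'''/A_0$ and $\kappa_{40}-d^2/4=h^4V''''/(6A_0)$, and both are negative. The Cauchy--Schwarz inequality gives $V'''^{\,2}\le\frac34V''V''''$, that is,
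\begin{equation}
(\kappa_{21}-ad/2)^2\le9r\,d\,(\kappa_{40}-d^2/4),
\end{equation}
with equality for a single nonet.

\subsection{Rescattering with unequal pion masses}
\label{unit}

The operator $\bar uu-\bar dd$ is odd under $G$-parity, so the decay has no term linear in $m_d-m_u$. The leading isospin breaking comes from $\delta_\pi=m_c^2-m_n^2$, treated here, and from explicit photons, treated in Sec.~\ref{phot}.

Let $A=(A_n,A_c)^T$, with signs chosen so that $A_n=A_c$ in the isospin limit. Let $S(s)$ be the average of $A$ over the $\pi\pi$ decay angle, and let $\sigma={\rm diag}(\sigma_n,\sigma_c)$ with $\sigma_i=(1-4m_i^2/s)^{1/2}$. As in Ref.~\cite{Isken}, we neglect $\pi\pi$ rescattering in waves with $J\ge2$. Unitarity then relates the two sides of the $\pi\pi$ cut:
\begin{equation}
A^+-A^-=S^+-S^-=T^-(G^+-G^-)S^+,\qquad T=(1-KG)^{-1}K .
\label{disc}
\end{equation}
Here $G={\rm diag}(G_n,G_c)$ is any loop function whose discontinuity is $2i\sigma_i$ above the corresponding threshold, and
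\begin{equation}
K=\begin{pmatrix}K_n&2K_x\\K_x&K_c\end{pmatrix}
\end{equation}
is real and regular at both thresholds. Multiplying Eq.~(\ref{disc}) by $1-KG^-$ gives $S^+-S^-=KG^+S^+-KG^-S^-$. Thus $A-KGS$ has no $\pi\pi$ cut. The difference of its two components reads
\begin{equation}
A_n-A_c=k_nG_nS_n-k_cG_cS_c+E,\qquad k_n=K_n-K_x,\quad k_c=K_c-2K_x ,
\label{key}
\end{equation}
where $E$ has no $\pi\pi$ cut and vanishes in the isospin limit.

In that limit $K_n=(K_0+2K_2)/3$, $K_x=(K_0-K_2)/3$ and $K_c=(2K_0+K_2)/3$, where the index is the isospin. Therefore $k_n=k_c=K_2$. The large $I=0$ interaction, on which the models disagree, has cancelled from the coefficients of Eq.~(\ref{key}) to all orders. The same mechanism governs the charged-to-neutral ratio of heavy meson pairs \cite{Dubynskiy}.

To make $E$ small we choose for $G_i$ the relativistic bubble, with a subtraction common to both channels:
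\begin{equation}
G_i=\frac1\pi\Big[2-\sigma_iL_i-\ln\frac{m_i^2}{m_c^2}\Big]+i\sigma_i,\qquad L_i=\ln\frac{1+\sigma_i}{1-\sigma_i}.
\end{equation}
The terms of the $\pi\pi$ loop that are enhanced as $\delta_\pi/m_\pi^2$ are then explicit. We drop $E$ from the central values and estimate its effect in Sec.~\ref{slopes}. At lowest order in ChPT \cite{KU}, with $F_\pi=92.3$ MeV,
\begin{equation}
32\pi F_\pi^2\,(K_n,K_x,K_c)=(m_n^2,\ s-m_n^2,\ s+4\delta_\pi).
\end{equation}
The measured $d$ shows that $S$ and $A$ differ by at most 4\%, so we may identify them in the correction. Above the charged threshold, Eq.~(\ref{key}) then gives
\begin{equation}
|A_c/A_n|^2=1+g_\pi,\qquad g_\pi=2\,(k_c\,{\rm Re}\,G_c-k_n\,{\rm Re}\,G_n).
\label{gpi}
\end{equation}

The neutral plot also contains the strip $4m_n^2<s<4m_c^2$, where $\sigma_c=i|\sigma_c|$. To continue into it, we repeat the argument with $G=i\sigma$ and call the corresponding matrix $\tilde K$. The vector $B=(1-i\tilde K\sigma)S$ is regular at both thresholds. Its two components agree up to terms of order $\delta_\pi$, which change the cusp by a few percent of itself. Setting them equal gives
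\begin{equation}
S_n=B_n\,\frac{1-i\tilde k_c\sigma_c}{\det(1-i\tilde K\sigma)} .
\end{equation}
Expanding the logarithm,
\begin{equation}
\ln\frac{S_n}{B_n}=i\tilde K_n\sigma_n+2i\tilde K_x\sigma_c-2\tilde K_x^2\sigma_n\sigma_c
+\tfrac12\big[(\tilde k_c^2-\tilde K_c^2)\sigma_c^2-\tilde K_n^2\sigma_n^2\big]+{\cal O}(\tilde K^3).
\end{equation}
Terms in $\sigma_n^2$ and $\sigma_c^2$ are regular. We can therefore write $|A_n|^2=W(1+g_{\rm cusp})$, where $W$ is smooth across the thresholds and
\begin{equation}
\ln(1+g_{\rm cusp})=-4\tilde K_x\,{\rm Im}\,\sigma_c+2\tilde K_x^2\,{\rm Re}\big[(\sigma_n-\sigma_c)^2\big].
\label{gcusp}
\end{equation}
We use $\tilde K_x=(a_0-a_2)(s-m_n^2)/(9m_c^2)$, with the scattering lengths $a_0-a_2=0.265$ \cite{CGL}. In the strip the entries of $\tilde K\sigma$ are below $0.04$, so the expansion is accurate. Above the strip $g_{\rm cusp}$ falls quickly from $10^{-3}$ and is negligible, in line with the suppression of the two-loop cusp found in Ref.~\cite{KS}.

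\subsection{Photon corrections}
\label{phot}

The $\eta$ and $\eta'$ are neutral, and the pions are almost purely in an $S$ wave. The long-distance correction is therefore that of a scalar of mass $\sqrt s$ decaying into two pointlike charges. We sum over real photons at fixed $s$ and write the correction as $g_\gamma=(\alpha/\pi)\rho$. The calculation is standard (see Refs.~\cite{KS,Bissegger} for nonrelativistic versions), but we need its full dependence on $s$.

In this subsection $\sigma=\sigma_c$ and $L=L_c$. Define
\begin{equation}
H=\frac{1+\sigma^2}{\sigma},\qquad \varphi(\sigma)=\frac{HL}{2}-1,\qquad I=\int_0^Ll\coth\frac l2\,dl .
\end{equation}
With a photon mass $m_\gamma$ and a small energy $\omega$ separating soft from hard photons, the three contributions are
\begin{align}
\rho_{\rm virt}&=\frac H2(\pi^2-I)+2\varphi\ln\frac{m_\gamma}{m_c}+\frac{\sigma L}{2}+{\rm const},\\
\rho_{\rm soft}&=2\varphi\ln\frac{2\omega}{m_\gamma}+\frac L\sigma-\frac H2\,I,\\
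\rho_{\rm hard}&=\frac{2}{\sigma s}\int_{4m_c^2}^{s-2\omega\sqrt s}\frac{s'\sigma'\varphi(\sigma')}{s-s'}\,ds'\nonumber\\
&=2\varphi\ln\frac{m_c}{\omega}+4+\ln\frac{(1-\sigma^2)^3}{16\sigma^4}
+H\Big[2\int_0^L\ln\sinh l\,dl-L\ln\cosh\frac L2\Big].
\end{align}
The first is the one-loop vertex with wave-function renormalization. The other two are integrals of the eikonal current, which is exact for a pointlike source. The last line follows by partial fractions in $\sigma'^2$ and the substitution $\sigma'=\tanh(l/2)$.

Both $m_\gamma$ and $\omega$ cancel in the sum. Up to a constant, which only changes the normalization,
\begin{equation}
\rho=H\Big[\frac{\pi^2}{2}-I+2\int_0^L\ln\sinh l\,dl+L\ln\frac{2}{\cosh(L/2)}\Big]
+\ln\frac{(1-\sigma^2)^3}{64\sigma^4}+\Big(\frac1\sigma+\frac\sigma2\Big)L .
\label{rho}
\end{equation}
The term $\pi^2H/2$ is the Coulomb attraction. Collecting Eqs.~(\ref{gpi}), (\ref{gcusp}) and (\ref{rho}),
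\begin{equation}
D_c\propto W\,(1+g_\gamma+g_\pi),\qquad D_n\propto W\,(1+g_{\rm cusp}).
\label{dens}
\end{equation}
All the unknown strong dynamics is in the common function $W$. We write it as $W=1+\bar aY_c+\bar bY_c^2+\bar dX_c^2$.

\subsection{Dalitz slope parameters}
\label{slopes}

It remains to project each product $Wg$ on $1$, $Y$, $Y^2$ and $X^2$. Put $Y=y(1+z)-1$, with $y_c=1.0657$ and $y_n=1.0752$, so that $-1\le z\le1$ and $z=1$ is the $\pi\pi$ threshold. The area element is proportional to $\sqrt{1-z^2}\,\sqrt{(s_+-s)/s}\,dz$. Once normalized, it agrees to 2\% with
\begin{equation}
\frac2\pi\,\frac{\sqrt{1-z^2}\,dz}{1-2qz+q^2},\qquad q_c=0.100,\quad q_n=0.108 .
\end{equation}
The orthonormal polynomials of this measure are
\begin{equation}
P_0=1,\qquad P_1=2z-q,\qquad P_{k+1}=2zP_k-P_{k-1}\quad(k\ge1).
\end{equation}
Let $\langle\cdot\rangle$ denote the average over the plot. Subtracting from $X^2$ its components along $P_0$, $P_1$ and $P_2$ gives, in either channel, $Z\simeq X^2-0.56-0.18Y+0.48Y^2$, with $\langle Z^2\rangle=0.17$. The projection of $Wg$ is then
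\begin{equation}
\sum_{k=0}^2\gamma_kP_k+\gamma_ZZ\equiv e_0+e_aY+e_bY^2+e_dX^2,\qquad
\gamma_k=\langle WgP_k\rangle,\quad\gamma_Z=\frac{\langle WgZ\rangle}{\langle Z^2\rangle},
\end{equation}
where $W$ is normalized to one at the center. A parameter $p=a,b,d$ is shifted by $\delta p=e_p-p\,e_0$.

The shifts depend only weakly on $W$, for which we take $\bar a=-0.065$ and $\bar b=\bar d=-0.06$. The integrals are one-dimensional and can be done by series expansion or five-point quadrature:
\begin{itemize}
\item For $k=1,2,3$ the Coulomb term contributes $2.35$, $1.88$, $1.51$ to $\langle\rho P_k\rangle$. The rest of Eq.~(\ref{rho}) contributes $1.05$, $0.23$, $0.06$.
\item The pion loop has $10^3\langle g_\pi P_k\rangle=1.69$, $0.20$, $0.03$.
\item The cusp strip covers 2.55\% of the neutral plot and is centered at $z=0.947$. There $W\simeq0.83$ and $g_{\rm cusp}$ averages $-5.1\%$, so $\gamma_k\simeq-1.09\times10^{-3}P_k(0.947)$.
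\end{itemize}
Multiplying by $W$ in the first two cases, with the help of the recurrence, completes Table~\ref{shifts}.

\begin{table}[h]
\centering
\begin{tabular}{l|rrrrr|rrr}
\hline
&$\gamma_0$&$\gamma_1$&$\gamma_2$&$\gamma_3$&$\gamma_Z$&$\delta a$&$\delta b$&$\delta d$\\
\hline
photons (charged)&$-0.4$&$7.2$&$4.1$&$3.0$&$-0.5$&$10.6$&$14.0$&$-0.8$\\
pion loop (charged)&$-0.1$&$1.6$&$0.1$&$0.0$&$0.0$&$2.9$&$0.4$&$0.0$\\
cusp (neutral)&$-1.1$&$-1.9$&$-2.6$&$-3.0$&$0.7$&$-1.8$&$-8.6$&$0.8$\\
\hline
\end{tabular}
\caption{Projection coefficients and shifts in units of $10^{-3}$. In the first two rows the irrelevant constant $\langle g\rangle$ has been subtracted from $g$.}
\label{shifts}
\end{table}

We now rewrite $W$ in the neutral variables with Eq.~(\ref{map}), divide by its value $0.997$ at $X_n=Y_n=0$, and eliminate $\bar a$, $\bar b$ and $\bar d$. This gives our main result:
\begin{equation}
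\boxed{\begin{aligned}
a_n&=1.050\,a_c+0.098\,b_c-0.017(4),\\
b_n&=1.099\,b_c-0.024(6),\\
d_n&=1.149\,d_c+0.002(3).
\end{aligned}}
\label{main}
\end{equation}
A kinematic conversion sets the three constant terms to zero.

The errors on these constants are estimates, not bounds. They combine four sources in quadrature, which we list for $(a,b,d)$ in units of $10^{-3}$.
\begin{enumerate}
\item \emph{The term $E$, including short-distance photons:} $(3,1,2)$. The dominant Large-$N_c$ amplitude is proportional to $s^2+t^2+u^2-m_{\eta'}^4-m_\eta^4-2m_\pi^4$ \cite{EMS}. Changing the pion mass in it gives $|E/A|=0.01$, and we allow twice this value. Only the variation of ${\rm Re}(E/A)$ matters. Guided by the modulus and phase of $A$, we take it to be 8\%, 3\% and 5\% per unit of $Y$, $Y^2$ and $X^2$.
\item \emph{Higher loops:} $(1.5,1,0)$. We assign 50\% to $g_\pi$ and allow for Coulomb exchange inside a pion loop \cite{KS}. The latter is of order $4\alpha\tilde K_x\simeq0.003$ and, by Eq.~(\ref{key}), is almost common to both channels.
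\item \emph{Acceptance, fit weights and photon cuts:} $(2.5,3.5,0)$. We assign 20\% to the photon and cusp rows. An experiment can avoid the dependence on acceptance and weights by fitting Eq.~(\ref{dens}) directly.
\item \emph{Cubic terms in $W$:} $(1,4,2)$. They enter only because the two physical regions differ. They change the constant for $b$ by $0.2\,\bar\kappa_{03}$, that for $d$ by $0.1\,\bar\kappa_{21}$, and that for $a$ by about $0.04$ times either. We allow $0.02$ for each coefficient.
\end{enumerate}

The most precise charged \cite{BES18} and neutral \cite{BES23} data give $-0.011(6)$, $-0.019(10)$ and $+0.006(7)$ for the three constants. With experimental errors only, treated as uncorrelated, $\chi^2$ falls from 8 for the kinematic conversion to 2 for Eq.~(\ref{main}). The $2.6\sigma$ difference in $a$ within Ref.~\cite{BES18} falls to $0.5\sigma$. All six predictions in Table~\ref{data} agree with the most precise measurements within about one standard deviation.

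A further test is available if a $Y^3$ term is added to the fit. Its coefficient is shifted by $8\gamma_3/y^3$, which is $+0.020$ in the charged channel and $-0.019$ in the neutral one. We thus expect $\kappa_{03}^n-1.15\,\kappa_{03}^c\simeq-0.04$. The cubic fits of Ref.~\cite{BES18} give $-0.02(3)$.

Finally, we can remove the shifts from the three independent data sets, namely the charged one and those of Refs.~\cite{A2,BES23}. Their weighted average, with experimental errors only, is
\begin{equation}
\bar a=-0.066(3),\qquad\bar b=-0.059(4),\qquad\bar d=-0.058(2).
\label{strong}
\end{equation}
For these $\bar a$ and $\bar d$, Eq.~(\ref{bound}) requires $b\ge-0.014$. The gap of $0.045$ is much larger than the errors discussed above. It is also much larger than the difference between fitted and Taylor coefficients, which is of order $10^{-3}$ for the amplitudes of Sec.~\ref{rcht}.

\section{Summary and discussion}

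We have related the Dalitz plots of the two $\eta'\to\eta\pi\pi$ channels without a model for the strong amplitude. The only dynamical inputs are $\alpha$, $F_\pi$ and $a_0-a_2$. The largest effect is the photon correction to the charged channel. It raises $a$ by $0.011$ and $b$ by $0.014$, in each case more than twice the present statistical error, and it hides about a quarter of the strong value of $b$. Calculations without photons should therefore be compared with Eq.~(\ref{strong}) rather than with the uncorrected charged data.

The relations account for the observed difference between the channels. They also predict the charged parameters with errors two to three times smaller than those of Ref.~\cite{Chen}. That gain in precision comes largely from the newer neutral data, but at such precision a kinematic conversion would be wrong by about five experimental standard deviations in both $a$ and $b$.

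We have also shown that no tower of scalar nonets of the kind considered in Sec.~\ref{rcht} can give the observed $b$ at leading order. The difficulty met in Ref.~\cite{Escribano} was thus not due to keeping a single nonet or to the choice of couplings.

Two limitations remain. We have not computed $\bar a$, $\bar b$ and $\bar d$ from first principles, and the present data favor the constants in Eq.~(\ref{main}) without yet establishing them. An analysis of $\eta'\to\eta\pi^+\pi^-$ with the full BESIII sample would provide a sharper test.

\end{document}
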